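\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\Res}{Res}

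\title{On a composition formula for Denef-Loeser zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Gonz\'alez P\'erez, Gonz\'alez Villa and Le\'on Cardenal expressed the
topological zeta functions of $z^p(z^Q-f)$ through the twisted topological zeta
functions of $f$. We prove such a formula, and a motivic one, for every composite
$P(f_1,\dots,f_r)$ of functions in separated variables, with no hypothesis on the
singularities of $P$ or of the $f_i$. After a modification of the target, the
topological formula holds for an arbitrary inner map. We deduce a Thom-Sebastiani
formula, a formula for Yomdin series, and the topological monodromy conjecture for
all iterated composites of plane curve singularities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this note is to compute the zeta functions of a composite germ
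\[
F=P(f_1,\dots,f_r)
\]
from data attached separately to the outer function $P$ and to the inner map
$(f_1,\dots,f_r)$.

The topological zeta function of the suspension $z^2+f$ was computed in
\cite{ACLM}. Artal, Gonz\'alez P\'erez, Gonz\'alez Villa and Le\'on Cardenal
\cite[Theorems 5.1 and 5.4]{AGGL1} treated $z^p(z^Q-f)$ with a monomial volume form.
Their formula combines the twisted zeta functions $Z^{(e)}_{\rm top}(f)$ with the
values $J_2(e)$ of Jordan's totient function. In \cite{AGGL2} they deal with all
twists and apply the result to L\^e-Yomdin singularities. In all these cases $P$ is a
binomial and one of the two inner functions is a new variable.

We remove both restrictions. Let $\Gamma=(\QQ/\ZZ)^2$, and write $Z^\gamma$ for
$Z^{(e)}_{\rm top}$ when $\gamma\in\Gamma$ has order $e$. Theorem~\ref{thm:main} states
that, for arbitrary germs $f_i$ in separated variables and an arbitrary germ $P$,
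\begin{equation}\label{eq:intro}
Z^\beta(F;s)_\zero=\sum_{\bg\in\Gamma^r}\ \sum_{\mathbf c\in\QQ_{<0}^r}\
\Res_{\bt=\mathbf c}\ K_P^{\beta,\bg}(s,-\bt)\prod_{i=1}^r Z^{\gamma_i}(f_i;t_i)_\zero .
\end{equation}
The sums are finite, and the kernel $K_P^{\beta,\bg}$ is a rational function read off
from a resolution of $P$ and the coordinate hyperplanes. Each $f_i$ may carry an
arbitrary regular form. The function $J_2$ appears in \cite{AGGL1} because it counts
the elements of given order in $\Gamma$. Theorem~\ref{thm:mot} is the motivic
counterpart of \eqref{eq:intro}.

For the topological zeta functions the separation of variables can be dropped too.
By Theorem~\ref{thm:general}, every inner map admits one modification of its target
on which a formula of type \eqref{eq:intro} holds point by point, for all $P$ at once.
Example~\ref{ex:sharp} shows that the zeta functions of the inner map at the origin do
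not suffice in general.

We give three applications. Corollary~\ref{cor:TS} is a convolution formula for all
the twisted topological zeta functions of $f(x)+g(y)$. Theorem~\ref{thm:yomdin}
computes those of $g^p(g^Q-f)$, where $f$ and $g$ may share variables, for $Q$ above an
explicit bound which cannot be lowered in general. Theorem~\ref{thm:MC} shows that a
refined form of the topological monodromy conjecture passes from $f_1,f_2$ to
$P(f_1,f_2)$ for every plane curve $P$. This proves the conjecture for all germs built
from distinct variables by repeated substitution in functions of two variables. Such
germs exist in every dimension, and they may be non-isolated and degenerate for their
Newton polyhedra. This last result concerns monodromy eigenvalues and $r=2$ only.

Other invariants of composites have been studied before. N\'emethi \cite{Ne} computed
the monodromy zeta function of $P(f_1,f_2)$. Denef and Loeser \cite{DL99} proved the
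motivic Thom-Sebastiani theorem. Guibert, Loeser and Merle computed the motivic nearby
cycles of $P(f_1,\dots,f_r)$ for $P$ non-degenerate \cite{GLM05} or in two variables
\cite{GLM09}. They also treated $f+g^Q$ for large $Q$ \cite{GLM06}, following work of
Siersma \cite{Si} and Saito \cite{Sa}. Nearby cycles retain only the limit of the zeta
function at infinity, and not its poles.

Notations are fixed in Section~\ref{sec:set}, and the motivic formula is proved in
Section~\ref{sec:mot}. The later sections do not depend on it. They rest on a toric
computation, done in Section~\ref{sec:toric}, from which the main results are derived
in Section~\ref{sec:main}. Section~\ref{sec:MC} deals with the monodromy conjecture.
In Section~\ref{sec:comp} we recover the formulas of \cite{AGGL1}.

\numberwithin{equation}{section}

\section{General settings and notations}\label{sec:set}

Germs are germs of regular functions on complex algebraic varieties. A modification is
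a proper birational morphism. We write $\NN$ for the positive integers and $\sim$ for
equality up to a unit.

\subsection{The group of twists}
For an element $\gamma$ of an abelian group, set $\epsilon(\gamma)=1$ if $\gamma=0$ and
$\epsilon(\gamma)=0$ otherwise. We identify $\bg\in\Gamma^r$ with a homomorphism
$\ZZ^r\to\Gamma$.

\begin{lemma}\label{lem:count}
Let $L$ be a lattice, let $\phi:L\to\ZZ^r$ have image of finite index $\delta$, and let
$\eta:L\to\Gamma$ be a homomorphism. The number of $\bg\in\Gamma^r$ with
$\bg\circ\phi=\eta$ is $\delta^2\epsilon(\eta|_{\ker\phi})$.
\end{lemma}

\begin{proof}
The map $\eta$ factors through $\phi(L)$ if and only if it vanishes on $\ker\phi$. It
then extends to $\ZZ^r$, since $\Gamma$ is divisible. The extensions form a torsor under
$\operatorname{Hom}(\ZZ^r/\phi(L),\Gamma)$, a group of order $\delta^2$.
\end{proof}

\subsection{Topological zeta functions}
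Let $X$ be an irreducible variety, $W\subset X$ a constructible set, and
$\mathbf g=(g_1,\dots,g_k)$ non-zero functions regular near $W$. Let $\omega$ be a
non-zero rational form of top degree which, on a resolution of $X$, is regular over a
neighbourhood of $W$. Take a resolution $\pi:\tilde X\to X$ on which the divisors of
the $g_i$ and of $\omega$ are supported in a simple normal crossings divisor
$\bigcup_{j\in J}E_j$, with strata $E_I^\circ$. Put $\mathbf N_j=\ord_{E_j}\mathbf g$ and
$\nu_j=1+\ord_{E_j}\omega$. For $\bg\in\Gamma^k$ define
\begin{equation}\label{eq:def}
Z^{\bg}(\mathbf g,\omega;\mathbf s)_W=\sum_{I\subset J}\chi(E_I^\circ\cap\pi^{-1}W)
\prod_{j\in I}\frac{\epsilon(\bg(\mathbf N_j))}{\nu_j+\langle\mathbf N_j,\mathbf s\rangle}.
\end{equation}
For $k=1$ this is the function $Z^{(e)}_{\rm top}$ of \cite{DL92}, with $e$ the order of
$\gamma$.

As usual, \eqref{eq:def} is independent of $\pi$ by weak factorization \cite{AKMW}.
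Indeed, components with $(\mathbf N_j,\nu_j)=(\zero,1)$ may be added freely, so an
admissible centre is locally an intersection of some of the $E_j$. In a fibre of its
blow-up only the coordinate points contribute, and they all have the same numerator as
the point below. The new linear form is the sum of the forms of these $E_j$, so the
total is unchanged.

Thus \eqref{eq:def} is invariant under modifications of $X$, and for a normal point
$W=\{x\}$ it depends only on an \'etale neighbourhood of $x$. Moreover
\begin{equation}\label{eq:strat}
Z^{\bg}(\mathbf g,\omega;\mathbf s)_W=\int_W Z^{\bg}(\mathbf g,\omega;\mathbf s)_x\,d\chi(x),
\end{equation}
which is the stratification principle of \cite{ACLM2}. We omit $\omega$ when it is the
standard form of $\CC^d$; in that case $Z^0(g;0)_x=1$.

Let $L$ be a lattice and $\sigma\subset L_\RR$ a strictly convex rational cone of
maximal dimension. We denote by $X_\sigma$ its toric variety, by $\TT_L$ the torus, by
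$o$ the fixed point and by $dx/x$ an invariant volume form. The measure $dk$ on
$L_\RR$ gives $L$ covolume $1$.

\begin{lemma}\label{lem:toric}
Suppose that $g_i\sim x^{A_i}$ and $\omega\sim x^\nu\,dx/x$ at $o$, and let
$A=(A_i)_i$. Then, for $s_i\geq0$,
\[
Z^{\bg}(\mathbf g,\omega;\mathbf s)_o=\epsilon(\bg\circ A)\int_\sigma
e^{-\nu(k)-\langle Ak,\mathbf s\rangle}\,dk.
\]
\end{lemma}

\begin{proof}
Take a regular subdivision of $\sigma$. The fibre over $o$ is a union of orbits, and
only the fixed points have non-zero Euler characteristic. Each one contributes
$\epsilon(\bg\circ A)$ times the integral over its cone, because the generators of
that cone form a basis of $L$.
\end{proof}

\subsection{Residues}
A rational function $\zeta(t_1,\dots,t_r)$ is \emph{split} if it is a linear
combination of the functions $\zeta_{\mathbf b,\mathbf m}=\prod_i m_i!\,(t_i+b_i)^{-m_i-1}$,
with $b_i\in\QQ_{>0}$ and $m_i\geq0$. For $K(\ba)$ holomorphic near $\RR^r_{>0}$ we put
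\[
\Res(\zeta,K)=\sum_{\mathbf c\in\QQ^r_{<0}}\Res_{\bt=\mathbf c}\zeta(\bt)K(-\bt),
\quad\text{so that}\quad
\Res(\zeta_{\mathbf b,\mathbf m},K)=\bigl((-\partial)^{\mathbf m}K\bigr)(\mathbf b).
\]
It follows that $\bw\mapsto\Res(\zeta,e^{-\langle\bw,\ba\rangle})$ is the continuous
function on $\RR^r_{>0}$ with Laplace transform $\zeta$. For $r=1$ and $b\geq 0$ we also
get
\begin{equation}\label{eq:res}
\Res\Bigl(\zeta,\frac1{b+a}\Bigr)=\zeta(b),\qquad
\Res(\zeta,1)=\lim_{t\to\infty}t\zeta(t).
\end{equation}

\subsection{General setting}\label{ss:set}
Let $\bu=(u_1,\dots,u_r)$ be coordinates centred at a smooth point $y$ of a variety
$Y$, and let $P\neq0$ be a germ at $y$. Its \emph{kernel} is
\[
K^{\beta,\bg}_{P,y}(s,\ba)=Z^{(\beta,\bg)}\bigl((P,\bu),d\bu;\,s,a_1-1,\dots,a_r-1\bigr)_y,
\qquad \beta\in\Gamma,\ \bg\in\Gamma^r.
\]
We drop $y$ when it is the origin of $\CC^r$. The denominators are
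$\kappa_j+M_js+\sum_iB_{ij}a_i$, where $M_j$, $B_{ij}$ and $\kappa_j-1$ are the orders
along $E_j$ of $P$, $u_i$ and $d\bu/\bu=\bigwedge_i du_i/u_i$. This form is logarithmic,
so $\kappa_j\geq0$; also $\kappa_j+\sum_iB_{ij}\geq1$. Hence the kernel is regular for
$s\geq0$ and $\ba\in\RR^r_{>0}$.

The \emph{separated setting} consists of non-zero germs
$f_i:(\CC^{d_i},\zero)\to(\CC,0)$ for $1\le i\le r$, non-zero regular $d_i$-forms
$\omega_i$, and a non-zero germ $P:(\CC^r,\zero)\to(\CC,0)$. On
$\CC^d=\prod_i\CC^{d_i}$ we put $F=P(f_1,\dots,f_r)$ and
$\omega=\omega_1\wedge\dots\wedge\omega_r$.

\section{Motivic zeta functions of a composite}\label{sec:mot}

We work in the separated setting and in the dimensional completion of the equivariant
Grothendieck ring $\mathcal M^{\hat\mu}_\CC$. There, an equivariant vector bundle of rank
$k$ has $\LL^k$ times the class of its base. For $m\geq n,k$, let
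$\mathcal X^m_{n,k}(F,\omega)$ be the variety of $m$-jets $\varphi$ at $\zero$ such that
$F\circ\varphi=t^n+\cdots$ and the coefficient of $\omega$ has order $k$ along $\varphi$.
The group $\mu_n$ acts by rescaling $t$. Then
\[
Z_{\rm mot}(F,\omega,T)_\zero=\sum_{n\in\NN}c_n(F,\omega)T^n,\qquad
c_n(F,\omega)=\sum_{k\geq0}[\mathcal X^m_{n,k}(F,\omega)]\LL^{-md-k}.
\]

We attach to $P$ multilinear operators $\Psi_{n,\bw}$, for $n\in\NN$ and $\bw\in\NN^r$.
Given $\hat\mu$-varieties $V_1,\dots,V_r$, choose $e$ such that the action on $V_i$
factors through $\mu_{ew_i}$, and choose $m\geq n,w_1,\dots,w_r$. Let $\mathcal Y$ be the
variety of pairs $(\psi,\lambda)$, with $\psi$ an $m$-jet of $\CC^r$ and
$\lambda\in(\CC^*)^r$, such that
\[
P\circ\psi=t^n+\cdots,\qquad \psi_i=\lambda_i^{ew_i}t^{w_i}+\cdots.
\]
The group $H=\prod_i\mu_{ew_i}$ acts freely on $\mathcal Y$ through $\lambda$. This commutes
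with the action of $\xi\in\mu_{en}$ by $(\psi,\lambda)\mapsto(\psi(\xi^et),\xi\lambda)$.
Using the contracted product, set
\[
\Psi_{n,\bw}([V_1],\dots,[V_r])=\Bigl[\mathcal Y\times^H\prod_iV_i\Bigr]\LL^{|\bw|-mr},
\qquad |\bw|=\sum_i w_i.
\]
This class does not depend on $e$ or $m$. The construction respects the relations of
the Grothendieck ring and raises dimensions by at most $r$, so it extends to the
completion.

\begin{theorem}\label{thm:mot}
In the separated setting,
\[
Z_{\rm mot}(F,\omega,T)_\zero=\sum_{n\in\NN}\sum_{\bw\in\NN^r}
\Psi_{n,\bw}\bigl(c_{w_1}(f_1,\omega_1),\dots,c_{w_r}(f_r,\omega_r)\bigr)T^n.
\]
\end{theorem}

\begin{proof}
Fix $n$, $\bw$, $\mathbf k\in\ZZ^r_{\geq0}$ and a large $m$, and take $e=1$. Let
$\mathcal X_i=\mathcal X^m_{w_i,k_i}(f_i,\omega_i)$, and let $V_i\subset\mathcal X_i$ be
defined by $f_i\circ\varphi\equiv t^{w_i}\bmod t^{m+1}$. A polynomial
$\psi_i=\lambda_i^{w_i}t^{w_i}+\cdots$ of degree at most $m$ has a unique $w_i$-th root
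of the form $\vartheta_i=\lambda_it+\cdots$. The reparametrization
$\varphi\mapsto\varphi\circ\vartheta_i$ maps $V_i$ isomorphically onto the set of jets
with $f_i\circ\varphi=\psi_i$ along which $\omega_i$ has order $k_i$.

Taking $\lambda_i=1$ gives $\mathcal X_i\cong V_i\times\CC^{m-w_i}$, with a linear action on
the second factor. Letting $(\psi,\lambda)$ run over $\mathcal Y$ gives a
$\mu_n$-equivariant isomorphism from $\mathcal Y\times^H\prod_iV_i$ onto the part of
$\mathcal X^m_{n,|\mathbf k|}(F,\omega)$ where the $f_i$ and $\omega_i$ have orders $w_i$ and
$k_i$. The class of this part, multiplied by $\LL^{-md}$, is therefore
\[
\Psi_{n,\bw}\bigl(([V_i]\LL^{m-w_i-md_i})_i\bigr)
=\Psi_{n,\bw}\bigl(([\mathcal X_i]\LL^{-md_i})_i\bigr).
\]
Multiply by $\LL^{-|\mathbf k|}$ and sum over $\bw$ and $\mathbf k$. The sum converges to
$c_n(F,\omega)$, because the codimension of the set of arcs with $\ord f_i\geq w$ tends
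to infinity with $w$.
\end{proof}

The same proof gives the naive zeta function of $F$: one asks only
$\ord P\circ\psi=n$ and forgets the action of $\mu_{en}$.

\section{Topological zeta functions for certain monomial maps}\label{sec:toric}

Let $\Phi:(X,x)\to(Y,y)$ be a morphism, with $Y$ smooth and coordinates $\bu$ at $y$,
and let $\omega$ be a form on $X$ as in \eqref{eq:def}. We say that $(\Phi,\omega)$ is
\emph{toric at $x$} if $(X,x)$ and some $(X_\sigma,o)$ have a common \'etale
neighbourhood on which
\begin{enumerate}
\item[(a)] $u_i\circ\Phi\sim x^{A_i}$ and $\omega\sim x^\nu\,dx/x$;
\item[(b)] $A:L\to\ZZ^r$ maps $\sigma$ onto $\RR^r_{\geq0}$, and maps each ray of
$\sigma$ into a coordinate axis.
\end{enumerate}

\begin{prop}\label{prop:local}
Let $(\Phi,\omega)$ be toric at $x$. Then the functions
$\zeta^\bg(\bt)=Z^\bg(\bu\circ\Phi,\omega;\bt)_x$ are split, and they vanish for all but
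finitely many $\bg$. For every germ $P\ne0$ at $y$ and every $\beta\in\Gamma$,
\[
Z^\beta(P\circ\Phi,\omega;s)_x=\sum_{\bg\in\Gamma^r}\Res\bigl(\zeta^\bg,K^{\beta,\bg}_{P,y}\bigr).
\]
\end{prop}

\begin{proof}
Both sides are rational in $s$, so we may take $s\geq0$.

\emph{Step 1: the inner map.} By Lemma~\ref{lem:toric},
$\zeta^\bg=\epsilon(\bg\circ A)\zeta^\zero$. Since $A$ has rank $r$, only finitely many
$\bg$ occur. Triangulate $\sigma$ without adding rays. The integral over a maximal cone
is a constant divided by $\prod_v(\nu(v)+\langle Av,\bt\rangle)$, where $v$ runs over its
generators. By (b), each factor involves at most one $t_i$, and every $t_i$ occurs. So
$\zeta^\zero$ is split. It is the Laplace transform of
\[
\rho(\bw)=\int_{\sigma\cap A^{-1}(\bw)}e^{-\nu(k)}\,\frac{dk}{d\bw}.
\]
For $\bw\in\RR^r_{>0}$ the fibre $A^{-1}(\bw)$ meets the interior of $\sigma$, and hence
meets its boundary in a null set. So $\rho$ is continuous at $\bw$ by dominated
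convergence, and
\begin{equation}\label{eq:rho}
\rho(\bw)=\Res(\zeta^\zero,e^{-\langle\bw,\ba\rangle})\quad\text{for every }\bw\in\RR^r_{>0}.
\end{equation}

Translating the points of $X_\sigma$ by a germ $(X_\sigma,o)\to\TT_L$ is an \'etale change
of coordinates, which multiplies the monomials and $dx/x$ by units. The map
$x^A:\TT_L\to(\CC^*)^r$ is smooth and surjective, so any $r$-tuple of units lifts to
$\TT_L$ \'etale locally. We may thus assume $u_i\circ\Phi=x^{A_i}$. In particular $\Phi$
is dominant, and
\begin{equation}\label{eq:omega}
\omega\sim x^\nu\,\Omega\wedge\Phi^*(d\bu/\bu)
\end{equation}
for an invariant form $\Omega$ on $\TT_L$.

\emph{Step 2: the right-hand side.} Let $h:Y'\to Y$ be an embedded resolution of
$Pu_1\cdots u_r$ which is an isomorphism off its zero set. Let $X'$ be the normalization
of the component of $X\times_YY'$ which dominates $X$. It is a modification of $X$. By
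\eqref{eq:strat}, applied on $X'$ and on $Y'$, both sides of the formula are Euler
integrals over $y'\in h^{-1}(y)$. We show that the integrands agree.

Choose coordinates $v_1,\dots,v_r$ at $y'$ with $u_i\sim v^{B_i}$, $P\sim v^M$ and
$d\bu/\bu\sim v^\kappa\,dv/v$. The contribution of $y'$ to the kernel is
\[
\epsilon(M\beta+\bg\circ B)\int_{\RR^r_{>0}}e^{-\kappa(l)-sM(l)-\langle Bl,\ba\rangle}\,dl .
\]
All the $u_i$ vanish at $y'$, so $B$ maps $\RR^r_{>0}$ into itself. We differentiate under
the integral sign and use \eqref{eq:rho}. The integrand on the right-hand side becomes
$n\mathcal I$, where
\[
\mathcal I=\int_{\RR^r_{>0}}\rho(Bl)\,e^{-\kappa(l)-sM(l)}\,dl,\qquad
n=\#\{\bg\mid \bg\circ A=0,\ \bg\circ B=-M\beta\}.
\]
Define $\phi:L\oplus\ZZ^r\to\ZZ^r$ by $\phi(k,l)=Ak-Bl$. Let $\Lambda$ be its kernel and
$\delta$ the index of its image. Lemma~\ref{lem:count} gives
$n=\delta^2\epsilon(M\beta|_\Lambda)$.

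\emph{Step 3: the left-hand side.} Near $(x,y')$ the fibre product has equations
$x^{A_i}=\eta_i(v)v^{B_i}$, with units $\eta_i$. Lift $(\eta_i)_i$ to a map
$\eta:(Y',y')\to\TT_L$ and substitute $\eta(v)x$ for $x$. The equations become
$x^{A_i}=v^{B_i}$. The substitution multiplies monomials by units, and changes $\Omega$
only by terms involving some $dv_j$. So \eqref{eq:omega} gives
\[
\omega\sim x^\nu v^\kappa\,\Omega\wedge dv/v\quad\text{on }X'.
\]
As $X'$ dominates both $X$ and $Y'$, it is locally the normalization of the closure in
$X_\sigma\times\CC^r$ of the group
\[
\{(x,v)\in\TT_L\times(\CC^*)^r\mid x^A=v^B\}.
\]
This group consists of $\delta$ cosets of the torus $\TT_\Lambda$. On each of them
$\Omega\wedge dv/v$ is an invariant form, which is non-zero because $\omega$ is.

We have $B(\RR^r_{>0})\subset\RR^r_{>0}=A(\operatorname{int}\sigma)$. Hence $\Lambda_\RR$ meets the
interior of $\sigma\times\RR^r_{\geq0}$; let $\tau$ be its intersection with this cone. The
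closure of each coset has normalization $X_\tau$, and the fixed point of $X_\tau$ is its
only point over $(o,y')$. By Lemma~\ref{lem:toric}, the integrand on the left-hand side
is
\[
\delta\,\epsilon(M\beta|_\Lambda)\int_\tau e^{-\nu(k)-\kappa(l)-sM(l)}\,d\mathrm{vol}_\Lambda .
\]
The measure on $\RR^r$ for which the image of $\phi$ has covolume $1$ is $d\bw/\delta$.
Hence $d\mathrm{vol}_\Lambda=\delta\,(dk/d\bw)\,dl$, and the last integral equals
$\delta\mathcal I$. The integrand is again $n\mathcal I$.
\end{proof}

\section{A general formula for the topological zeta functions of a composite}
\label{sec:main}

\subsection{Separated variables}

\begin{theorem}\label{thm:main}
In the separated setting of \S\ref{ss:set}, for every $\beta\in\Gamma$,
\[
Z^\beta\bigl(P(f_1,\dots,f_r),\omega;s\bigr)_\zero=
\sum_{\bg\in\Gamma^r}\Res\Bigl(\prod_{i=1}^rZ^{\gamma_i}(f_i,\omega_i;t_i)_\zero,\ K^{\beta,\bg}_P\Bigr).
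\]
\end{theorem}

\begin{proof}
Take the product of embedded resolutions of the $f_i\omega_i$. At a point over $\zero$,
each $f_i$ is a unit times a non-constant monomial in its own group of coordinates. So
$((f_1,\dots,f_r),\omega)$ is toric there, with $\sigma=\RR^d_{\geq0}$. Integrate
Proposition~\ref{prop:local} over these points using \eqref{eq:strat}. The zeta function
of the tuple $(f_1,\dots,f_r)$ is the product of those of the $f_i$, by \eqref{eq:def}.
\end{proof}

\begin{example}
The cusp $P=(u_1-u_2)^2-u_2^3$ is degenerate in these coordinates. Put $a=a_1+a_2$ and
$\gamma=\gamma_1+\gamma_2$. Three blow-ups give
\[
K_P^{0,\bg}=\frac{\epsilon(\gamma)}{2s+a}
\Bigl(\frac{\epsilon(\gamma_1)}{a_1}+\frac{\epsilon(\gamma_2)}{a_2}-1\Bigr)
+\frac{\epsilon(2\gamma)}{6s+2a+1}
\Bigl(2\epsilon(\gamma)+\frac{\epsilon(\gamma)}{2s+a}-\frac s{s+1}\Bigr).
\]
This computes the topological zeta function of $(f_1-f_2)^2-f_2^3$ for all $f_1,f_2$. For
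$f_1=x^2$ and $f_2=y^2$ we set $a_i=\frac12$, sum over the $16$ pairs with $2\gamma_i=0$,
and divide by $4$. The result is $\frac1{6s+3}\bigl(\frac4{s+1}+\frac1{2s+1}-2\bigr)$, as
a resolution of $(x^2-y^2)^2-y^6$ confirms.
\end{example}

For sums it is convenient to normalize. Put $\widehat Z^\gamma=Z^\gamma$ for $\gamma\neq0$
and
\[
\widehat Z^0(s)=\frac{(s+1)Z^0(s)-Z^0(0)}{s}.
\]
Define a bilinear product of split functions of one variable by
\[
\frac{m!}{(s+a)^{m+1}}\star\frac{n!}{(s+b)^{n+1}}=\frac{(m+n)!}{(s+a+b)^{m+n+1}}.
\]
The next formula is the topological counterpart of the theorem of \cite{DL99}.

\begin{cor}\label{cor:TS}
In the separated setting,
\[
\widehat Z^\beta(f_1+f_2,\omega)_\zero=-\sum_{\gamma_1+\gamma_2=\beta}
\widehat Z^{\gamma_1}(f_1,\omega_1)_\zero\star\widehat Z^{\gamma_2}(f_2,\omega_2)_\zero .
\]
\end{cor}

\begin{proof}
One blow-up gives
\[
K^{\beta,\bg}_{u_1+u_2}=\frac{\epsilon(\beta+\gamma_1+\gamma_2)}{s+a_1+a_2}
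\Bigl(\frac{\epsilon(\beta)}{s+1}+\frac{\epsilon(\gamma_1)}{a_1}+\frac{\epsilon(\gamma_2)}{a_2}-1\Bigr).
\]
Normalizing in the variable $s$ turns this into
\[
-\frac{\epsilon(\beta+\gamma_1+\gamma_2)}{s+a_1+a_2}
\Bigl(1-\frac{\epsilon(\gamma_1)}{a_1}\Bigr)\Bigl(1-\frac{\epsilon(\gamma_2)}{a_2}\Bigr).
\]
Now $\Res(Z^0,(1-\frac1a)K)=\Res(\widehat Z^0,K)$ for every $K$, and pairing with
$1/(s+a_1+a_2)$ is the product $\star$. Finally $Z^{-\gamma}=Z^\gamma$.
\end{proof}

\subsection{Arbitrary inner maps}
Let $X$ be a Zariski open neighbourhood of $\zero\in\CC^d$, with a regular $d$-form
$\omega\neq0$. Let $\Phi:(X,\zero)\to(\CC^k,\zero)$ be any non-constant morphism, let $V$ be
the closure of its image, and put $r=\dim V$. Given a resolution $Y\to V$, let
$G\subset X\times Y$ be the closure of the graph of $X\dashrightarrow Y$, and let
$Y_0=\{y\mid(\zero,y)\in G\}$. For coordinates $\bu$ at $y\in Y_0$ set
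\[
\zeta_y^\bg(\bt)=Z^\bg(\bu,\omega;\bt)_{(\zero,y)},\quad\text{computed on }G.
\]

\begin{theorem}\label{thm:general}
There are a resolution $Y\to V$ and a simple normal crossings divisor $D\subset Y$,
depending only on $(\Phi,\omega)$, with the following property. At each $y\in Y_0$ choose
coordinates in which $D$ is a union of coordinate hyperplanes. Then the $\zeta^\bg_y$ are
split, and for every germ $P$ at $\zero\in\CC^k$ with $P\circ\Phi\neq0$ and every
$\beta\in\Gamma$,
\[
Z^\beta(P\circ\Phi,\omega;s)_\zero=\int_{Y_0}\ \sum_{\bg\in\Gamma^r}
\Res\bigl(\zeta^\bg_y,K^{\beta,\bg}_{P,y}\bigr)\,d\chi(y).
\]
\end{theorem}

\begin{proof}
We use two results on toroidal morphisms. By \cite[Theorem 1.1]{ADK}, a dominant
morphism becomes a toroidal morphism of smooth strict toroidal embeddings after
projective modifications of source and target. One may require that the boundary of the
new source contain the preimage of a given proper closed set, and that its modification
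be an open embedding off the boundary. By \cite[Lemma 4.1 and Proposition 4.4]{AK}, if the
morphism is surjective, then after further toroidal modifications the target is still
smooth and every cone of the source maps onto a cone of the target.

Apply these results to a projective compactification of $X\to V$, with a closed set
containing the zeros of $\omega$, and restrict over $X$ and $V$. We get a modification
$X_1\to X$ and a toroidal morphism $\Phi_1:X_1\to(Y,D)$ which maps cones onto cones. The
divisor of $\omega$ on $X_1$ lies in the boundary.

We claim that $(\Phi_1,\omega)$ is toric at every point $x$ over $(\zero,y)$. Say
$D=\{u_1\cdots u_q=0\}$ near $y$, and let $\sigma_0$ be the cone of $x$. In local models
$\Phi_1$ is a dominant toric morphism, so it maps the stratum of $x$ smoothly to the
stratum of $y$. Hence $u_{q+1},\dots,u_r$ can be completed to functions $z_1,\dots,z_m$
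which restrict to coordinates on the stratum of $x$. Choose also equations for a basis of
the Cartier divisors supported on the boundary near $x$. Together these functions define
an \'etale map $(X_1,x)\to(X_{\sigma_0}\times\CC^m,o)$. The divisors of $u_1,\dots,u_q$ and
$\omega$ lie in the boundary, so (a) holds with $\sigma=\sigma_0\times\RR^m_{\geq0}$. The
cone $\sigma_0$ maps onto $\RR^q_{\geq0}$ and its rays map to faces, so (b) holds too.

The map $X_1\to G$ is a modification. Integrating Proposition~\ref{prop:local} over its
fibre at $(\zero,y)$, we see that $\zeta_y^\bg$ is split and that the integrand in the
statement is $Z^\beta(P\circ\Phi,\omega;s)_{(\zero,y)}$. Since $G\to X$ is a modification,
\eqref{eq:strat} finishes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
The maps $(x^2+y^3,x)$ and $(2x^2+y^3,x)$ have the same zeta functions
$Z^\bg(t_1,t_2)_\zero$, as one sees by rescaling $x$. Their composites with $u_2^2-u_1$ are
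$-y^3$ and $-x^2-y^3$, whose topological zeta functions differ. So for a general inner
map there is no formula in terms of $P$ and the zeta functions of the map at the origin
alone.
\end{example}

\subsection{Suspensions with common variables}
For Yomdin series such a formula does exist. Let $f,g:(\CC^d,\zero)\to(\CC,0)$ be non-zero
germs and $\omega\ne0$ a regular $d$-form. Let $N_j$ and $N'_j$ be the multiplicities of $f$
and $g$ on an embedded resolution of $fg\omega$. Fix an integer $q\geq0$ such that
$N_j\leq qN'_j$ whenever $N'_j>0$. A bound of this type appears in \cite{GLM06}.

\begin{theorem}\label{thm:yomdin}
Let $Q>q$, $p\geq0$ and $\beta\in\Gamma$. For $\gamma\in\Gamma$ put
$\gamma'=-Q\gamma-(p+Q)\beta$. Then
$Z^\beta(g^p(g^Q-f),\omega;s)_\zero-Z^\beta(g^pf,\omega;s)_\zero$ equals
\[
\sum_{\gamma,\,c_1,\,c_2}\ \Res_{t_2=c_2}\Res_{t_1=c_1}
\frac{Z^{(\gamma,\gamma')}((f,g),\omega;t_1,t_2)_\zero}{(p+Q)s-Qt_1-t_2}
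\Bigl(\frac{\epsilon(\beta)}{s+1}-\frac{\epsilon(\gamma)}{t_1}
-\frac{\epsilon(\beta+\gamma)}{s-t_1}-1\Bigr),
\]
where $\gamma\in\Gamma$, $c_1\in\QQ_{<0}$, $c_2\in\QQ$, and $s$ is treated as an
indeterminate.
\end{theorem}

\begin{proof}
Let $X_1$ be the normalized blow-up of the ideal $(f,g^q)$ on the resolution. Put $u_2=g$
and $u_1=f/g^q$, so that $u_1$ is a morphism $X_1\to\mathbb P^1$. Split the fibre of $X_1$
over $\zero$ into $W$, where $u_1=0$, and its complement $W'$.

Near $W'$ the function $1/u_1$ is regular, so $g^Q-f=-f(1-g^{Q-q}/u_1)\sim f$. Thus $W'$
does not contribute to the difference in the statement. Also, a divisor meeting the
preimage of $W'$ has $\ord f\leq q\ord g$. So the contribution of $W'$ to the zeta
functions of $(f,g)$ has no pole along a line $t_1=c_1$, and it does not affect the
residues.

Over a coordinate chart of the resolution, $X_1$ is the toric modification obtained by
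cutting $\RR^d_{\geq0}$ along the hyperplane $N=qN'$. A point of $W$ lies on the orbit of a
face $\sigma_0$ of the cone $\{N\geq qN'\}$. A ray of this cone either lies in the
hyperplane, or is a coordinate ray with $N_j>qN_j'$ and hence $N'_j=0$. In both cases
$(N-qN',N')$ maps it into a coordinate axis. Both axes are reached from $\sigma_0$, since
$u_1$ and $u_2$ vanish on $W$. So $((u_1,u_2),\omega)$ is toric at that point, with $\sigma$
the product of $\sigma_0$ and an orthant.

Apply Proposition~\ref{prop:local} along $W$ to $P=u_2^{p+q}(u_2^m-u_1)$ and to
$P_0=u_2^{p+q}u_1$, where $m=Q-q$. Both are resolved by $m$ point blow-ups. On the
exceptional fibre $P\sim P_0$, except on the affine line with coordinate $w=u_1/u_2^m$ in
the last curve. There $P=u_2^{p+Q}(1-w)$ and $P_0=u_2^{p+Q}w$. Therefore
\[
K^{\beta,\bg}_P-K^{\beta,\bg}_{P_0}=
\frac{\epsilon((p+Q)\beta+m\gamma_1+\gamma_2)}{(p+Q)s+ma_1+a_2}
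\Bigl(\frac{\epsilon(\beta)}{s+1}+\frac{\epsilon(\gamma_1)}{a_1}
-\frac{\epsilon(\beta+\gamma_1)}{s+a_1}-1\Bigr).
\]
Since $f=u_1u_2^q$ and $g=u_2$, we have
\[
Z^{(\gamma,\gamma')}((f,g),\omega;t_1,t_2)_W=
Z^{(\gamma,\gamma'+q\gamma)}((u_1,u_2),\omega;t_1,t_2+qt_1)_W .
\]
An iterated residue is an integral over a torus $|t_1-c_1|\ll|t_2-c_2|\ll1$. So the sum of
the residues is unchanged by the substitution $t_2\mapsto t_2+qt_1$, and the formula
follows.
\end{proof}

In Example~\ref{ex:sharp} one can take $q=2$, so the theorem can fail for $Q=q$. If $f$ is
homogeneous of degree $n$, $g$ is a generic linear form and $\omega$ is standard, one can
take $q=n$. This covers the L\^e-Yomdin singularities $g^{n+k}-f$ for all $k\geq1$.

\section{The monodromy conjecture for composites with a plane curve}\label{sec:MC}

In this section all forms are standard. For a non-zero germ $f$ vanishing at $\zero$, let
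$\Ex(f)$ be the set of $\alpha\in\QQ/\ZZ$ such that $e^{2\pi i\alpha}$ is a monodromy
eigenvalue on the \emph{reduced} cohomology of the Milnor fibre at some point of
$f^{-1}(0)$ in every neighbourhood of $\zero$. This set is stable under
$\alpha\mapsto-\alpha$. We say that $f$ has \emph{property} (M) if all the poles of
$(s+1)Z^0(f;s)_\zero$ and of $Z^\gamma(f;s)_\zero$, $\gamma\neq0$, lie in $\Ex(f)$ modulo $\ZZ$.
Since $1$ is always an eigenvalue on $H^0$, property (M) implies the monodromy conjecture
of \cite{DL92} for $f$ at $\zero$.

\begin{theorem}\label{thm:MC}
In the separated setting with $r=2$, if $f_1$ and $f_2$ have property {\rm(M)}, then so
has $F=P(f_1,f_2)$.
\end{theorem}

A coordinate function has property (M), so induction gives the following.

\begin{cor}
The monodromy conjecture holds for the local topological zeta function, and for all its
twists, of every germ obtained from distinct variables by repeating operations
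$(f_1,f_2)\mapsto P(f_1,f_2)$ in separated variables. The plane curve germ $P$ is arbitrary
and may change at each step.
\end{cor}

For $f_1=x$ and $f_2=y$ the conjecture is Loeser's theorem \cite{Lo}; for several functions
on the plane see \cite{Ni,Ta}. Our proof adapts the count on the resolution graph used for
curves, as in \cite{Ro}, and Denef's use of perversity \cite{De}.

Let $S\subset\{1,2\}$. Take an embedded resolution of $P\prod_{i\in S}u_i$ by at least one
point blow-up. Let $\mathcal T$ be the dual tree of the total transform. Its vertices are the
exceptional curves and the strict branches, which we call \emph{arrows}. Write $\val_j$ for
the valency of a vertex $j$, and $M_j$, $B_{ij}$ for the multiplicities of $P$, $u_i$. Given
$\theta\in\QQ/\ZZ$ and $\bal\in(\QQ/\ZZ)^S$, call $j$ \emph{integral} if
$M_j\theta+\sum_{i\in S}B_{ij}\alpha_i=0$. Put
\[
c(\theta,S,\bal)=\sum_{\substack{j\text{ exceptional}\\ \text{and integral}}}(2-\val_j)\ -\
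\begin{cases}1&\text{if $S=\emptyset$ and $\theta=0$,}\\0&\text{otherwise.}\end{cases}
\]
This number does not change when a point of the exceptional fibre is blown up. Let
$\tilde\chi_\alpha(f,x)$ be the Euler characteristic of the generalized
$e^{2\pi i\alpha}$-eigenspace in the reduced cohomology of the Milnor fibre at $x$. The next
lemma is a form of N\'emethi's formula \cite{Ne}, which we derive from
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:nem}
For $x_i\in f_i^{-1}(0)$,
\[
\tilde\chi_\theta(F,(x_1,x_2))=\sum_{S,\bal}c(\theta,S,\bal)\prod_{i\in S}\tilde\chi_{\alpha_i}(f_i,x_i).
\]
\end{lemma}

\begin{proof}
Put $\chi_\alpha=\tilde\chi_\alpha+\epsilon(\alpha)$. A'Campo's formula \cite{AC} says that
$\chi_\alpha(f,x)=\sum_{N_j\alpha=0}\chi(E_j^\circ\cap\pi^{-1}x)$. By \eqref{eq:def} this reads
\[
\chi_\alpha(f,x)=\sum_{\alpha'\in\QQ/\ZZ}\lim_{s\to\infty}sZ^{(\alpha,\alpha')}(f;s)_x .
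\]
Use a resolution of $Pu_1u_2$. For $j$ exceptional, let $I_j$ be the set of $i$ such that
$u_i\nmid P$ and the strict transform of $u_i=0$ meets $E_j$. Then
\[
\lim_{s\to\infty}sK_P^{\beta,\bg}=\sum_{j\text{ exceptional}}
\frac{\epsilon(M_j\beta+B_{1j}\gamma_1+B_{2j}\gamma_2)}{M_j}
\Bigl(2-\val_j+\sum_{i\in I_j}\frac{\epsilon(\gamma_i)}{a_i}\Bigr).
\]
Insert this in Theorem~\ref{thm:main} at $(x_1,x_2)$, with $\beta=(\theta,\theta')$, and sum
over $\theta'$. This cancels the factor $1/M_j$. By \eqref{eq:res} and $Z^0(f_i;0)=1$,
\[
\chi_\theta(F)=\sum_{j,\alpha_1,\alpha_2}\epsilon\Bigl(M_j\theta+\sum_iB_{ij}\alpha_i\Bigr)
\Bigl((2-\val_j)\chi_{\alpha_1}(f_1)\chi_{\alpha_2}(f_2)
+\sum_{i\in I_j}\epsilon(\alpha_i)\chi_{\alpha_{3-i}}(f_{3-i})\Bigr).
\]
Now substitute $\chi=\tilde\chi+\epsilon$. In the term of index $j$, the product
$\prod_{i\in S}\tilde\chi_{\alpha_i}\prod_{i\notin S}\epsilon(\alpha_i)$ has coefficient
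$2-\val_j+|I_j\setminus S|$. This is $2$ minus the valency of $j$ in the tree of
$P\prod_{i\in S}u_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MC}]
Let $s_0\in\QQ$ have class $\theta\notin\Ex(F)$. We must show that
$(s+1)^{\epsilon(\beta)}Z^\beta(F;s)_\zero$ is regular at $s_0$. Call $(S,\bal)$
\emph{admissible} if $\alpha_i\in\Ex(f_i)$ for all $i\in S$. We consider only admissible pairs,
and we take the resolution minimal among those with at least one blow-up. Write
$E_j^2=-b_j$ for $j$ exceptional.

\emph{Step 1: if a branch $j$ of $P$ is integral, then $\theta=0$ and $j$ is not an axis
$u_i=0$ with $i\in S$.} The Milnor fibre of a power $h^M$ consists of $M$ copies of that of
$h$, permuted cyclically. Its eigenvalues are the $M$-th roots of those of $h$. Suppose that
$j$ is the axis $u_1=0$ and $1\in S$. At points near $\zero$ with $f_1=0\neq f_2$ we have
$F\sim f_1^{M_j}$. Since $M_j\theta=-\alpha_1\in\Ex(f_1)$, we get $\theta\in\Ex(F)$, a
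contradiction. The other axis is excluded in the same way. Hence $M_j\theta=0$. The preimage
of the branch is a hypersurface, so it is not contained in $\{f_1=f_2=0\}$. At its other
points $F$ is a unit times an $M_j$-th power. So $\theta\neq0$ would give $\theta\in\Ex(F)$.

\emph{Step 2: $c(\theta,S,\bal)\leq0$.} Let $R$ be a connected component of the subgraph of
integral exceptional vertices, and let $e(R)$ be the number of edges leaving $R$. Then
$\sum_{j\in R}(2-\val_j)=2-e(R)$. If $S=\emptyset$ and $\theta=0$, all vertices are integral
and $c=1-e(R)$, where $e(R)$ is the number of branches of $P$.

In the other cases we claim that $e(R)\geq2$. The sum of the $M_k$ over the neighbours $k$ of
an exceptional vertex $j$ is $b_jM_j$, and likewise for the $B_{ik}$ with $i\in S$. So a vertex
of $R$ cannot have exactly one non-integral neighbour. If $e(R)=1$, the only neighbour of $R$
is therefore integral. It must be an arrow, and then it is the only arrow of $\mathcal T$. By
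Step~1, $\theta=0$ and $S=\emptyset$. This proves the claim.

\emph{Step 3: $c(\theta,S,\bal)=0$.} On $f_i^{-1}(0)$, the constant sheaf and the generalized
eigenspaces of the vanishing cycles are perverse after a shift by $d_i-1$
\cite[Chapter 5]{Di}. Their stalks have Euler characteristics $(-1)^{d_i-1}$ and
$(-1)^{d_i-1}\tilde\chi_\alpha(f_i,x_i)$. For each admissible pair take the corresponding
external product, which is non-zero in every neighbourhood of $\zero$. Form the direct sum of
these products with multiplicities $-c(\theta,S,\bal)\geq0$.

By Lemma~\ref{lem:nem}, near $\zero$ the stalks of this sum have Euler characteristic
$\pm\tilde\chi_\theta(F)=0$. But a non-zero perverse sheaf is a shifted local system at
generic points of its support. So all the multiplicities vanish. By Step~2, $e(R)\leq2$ for
every $R$, and if $\theta=0$ then $P$ has a single branch.

\emph{Step 4: reduction to the kernel.} By (M), $Z^{\gamma_i}(f_i;t)_\zero$ is a linear
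combination of powers of $1/(t+a)$ with $a\in\Ex(f_i)$ modulo $\ZZ$ and, if $\gamma_i=0$, of
$1/(t+1)$. Pairing with this last term sets $(\gamma_i,a_i)=(0,1)$, which removes $u_i$ from
the kernel. By Theorem~\ref{thm:main}, $Z^\beta(F;s)_\zero$ is thus a linear combination of
$\ba$-derivatives of functions
\[
K_S(s,\ba)=Z^{(\beta,\bg)}\bigl((P,(u_i)_{i\in S});\,s,(a_i-1)_{i\in S}\bigr)_\zero,
\]
evaluated at points $\ba^0\in\QQ^S_{>0}$ whose class $\bal$ makes $(S,\bal)$ admissible. It
suffices to show that $(s+1)^{\epsilon(\beta)}K_S$ is regular at $(s_0,\ba^0)$.

Let $\ell_j=\nu_j+M_js+\sum_{i\in S}B_{ij}(a_i-1)$, and let $\ell_j^0$ be its value at this
point. Then $j$ is integral if and only if $\ell_j^0\in\ZZ$. For $j$ exceptional, adjunction
gives
\begin{equation}\label{eq:adj}
b_j\ell_j=2+\sum_{k\text{ adjacent to }j}(\ell_k-1).
\end{equation}

\emph{Step 5: if $j$ is exceptional and $\ell^0_j=0$, then $\val_j\leq2$.} Suppose
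$\val_j\geq3$, and let $R$ contain $j$. Since $e(R)\leq2$, some component $\mathcal T'$ of
$\mathcal T\setminus\{j\}$ lies in $R$. It contains no arrow, so $b_k\geq2$ on $\mathcal T'$ by
minimality. The cycle $\Delta=\sum_{k\in\mathcal T'}(1-\ell_k^0)E_k$ has integer coefficients.
Let $\mathcal K$ be the canonical class. By \eqref{eq:adj},
$(\mathcal K+\Delta+E_j)\cdot E_k=0$ for $k\in\mathcal T'$. Hence
$\Delta\cdot E_k=2-b_k-E_j\cdot E_k\leq0$, with strict inequality for the neighbour of $j$.
As $\mathcal T'$ is connected and negative definite, all coefficients of $\Delta$ are positive.
Then
\[
2p_a(\Delta+E_j)=2+(\mathcal K+\Delta+E_j)\cdot E_j=\Delta\cdot E_j>0 .
\]
This is impossible, since positive exceptional cycles over a smooth point have $p_a\leq0$
\cite{Ar}.

\emph{Step 6: conclusion.} Suppose that an arrow $j$ has $\ell_j^0=0$. It is a branch of $P$,
since otherwise $\ell_j^0=a_i^0>0$. By Step~1, $s_0\in\ZZ$ and $\ell_j=1+M_js$, so $M_j=1$. By
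Step~3 there is at most one such arrow. Its factor in \eqref{eq:def} is
$\epsilon(\beta)/(s+1)$.

Now let $j$ be exceptional with $\ell^0_j=0$. By Step~5 and \eqref{eq:adj}, either it has one
neighbour $k$ and $\ell^0_k=-1$, or it has two neighbours $k,k'$ and
$\ell^0_k=-\ell^0_{k'}$. So if a component of the subgraph $\{\ell^0=0\}$ had an edge, it would
have two ends which are arrows. Hence no two vertices with $\ell^0=0$ are adjacent.

Let $\epsilon_j$ be the numerator attached to $j$ in \eqref{eq:def}. If $\epsilon_j=1$, then
$\epsilon_k=1$ in the first case and $\epsilon_k=\epsilon_{k'}$ in the second. By
\eqref{eq:adj}, the terms of $K_S$ which involve $j$ add up to
\[
\frac{\epsilon_j}{\ell_j}\Bigl(1+\frac{\epsilon_k}{\ell_k}\Bigr)=\frac{b_j\epsilon_j}{\ell_k}
\qquad\text{or}\qquad
\frac{\epsilon_j}{\ell_j}\Bigl(\frac{\epsilon_k}{\ell_k}+\frac{\epsilon_{k'}}{\ell_{k'}}\Bigr)
=\frac{b_j\epsilon_j\epsilon_k}{\ell_k\ell_{k'}} .
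\]
Both are regular at $(s_0,\ba^0)$. So $(s+1)^{\epsilon(\beta)}K_S$ is regular there.
\end{proof}

\section{Comparison with previous work}\label{sec:comp}

Let $z$ be a new variable, $\omega_d$ a non-zero regular form in the variables of $f$, and
$\omega=\omega_d\wedge z^{\nu-1}dz$. Theorem~\ref{thm:yomdin} applies with $g=z$ and $q=0$.
Write $Z_f^\gamma(t)=Z^\gamma(f,\omega_d;t)_\zero$. The zeta function of the pair $(f,z)$ is
$Z^\gamma_f(t_1)\epsilon(\gamma')/(t_2+\nu)$, and that of $z^pf$ is
$Z^\beta_f(s)\epsilon(p\beta)/(ps+\nu)$. Put $b=\frac{(p+Q)s+\nu}{Q}$. Taking the residue at
$t_2=-\nu$, and using partial fractions and \eqref{eq:res}, we get
\begin{multline}\label{eq:susp}
Z^\beta\bigl(z^p(z^Q-f),\omega;s\bigr)_\zero=
\frac{\epsilon(p\beta)}{ps+\nu}Z_f^\beta(b)
+\epsilon((p+Q)\beta)\,\frac{Z^0_f(0)-Z^0_f(b)}{Qb}\\
-\frac1Q\Bigl(1-\frac{\epsilon(\beta)}{s+1}\Bigr)\sum_{Q\gamma=(p+Q)\beta}Z^\gamma_f(b).
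\end{multline}

For $\beta=0$ the last sum is $\sum_{e\mid Q}J_2(e)Z^{(e)}_{\rm top}(f,\omega_d,b)_\zero$, and
\eqref{eq:susp} is \cite[Theorem 5.1]{AGGL1}. The constant $Z_f^0(0)$ is written there as $1$,
which is its value for the standard form. For
$\omega_d=\mathbf x^{\boldsymbol\nu}d\mathbf x/\mathbf x$ it is $\prod_i\nu_i^{-1}$, as recorded in
\cite{AGGL2}. For $p=0$ and $\nu=1$, the three cases of \cite[Theorem 5.4]{AGGL1} correspond to
$\beta=0$, to $Q\beta=0\neq\beta$, and to $Q\beta\neq0$.

Formula \eqref{eq:susp} also shows that Theorem~\ref{thm:main} uses no superfluous information
about the inner functions. By induction on $Q$, the untwisted zeta functions of $f$ and of its
suspensions determine every $Z^{(Q)}_{\rm top}(f)$. So two germs give the same topological zeta
function in all composites with functions of other variables if and only if all their twisted
topological zeta functions agree.

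\end{document}
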